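# Complex Landau poles and explicit one-loop renormalization group evolutions in the (M+1)SSM and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve explicitly the one-loop renormalization group equations of the Minimal Supersymmetric Standard Model extended by one singlet, for arbitrary initial Yukawa couplings and soft terms. We prove that no Landau pole appears when the squared initial couplings are multiplied by a complex number $z$ with $|\arg z|<2\pi/3$, whatever their size and hierarchy. A rearranged perturbative series therefore converges for all couplings, with explicit error bounds and with the initial conditions outside all integrals. In the MSSM and at small $\tan\beta$ the whole cut plane is free of poles, and Padé approximants bracket the solution. The infrared quasi fixed points, including their dependence on the gaugino masses, are given by geometrically convergent series. The construction extends to every renormalizable supersymmetric theory, with flavour mixing and CP phases.

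## 1 Introduction

The extension of the MSSM by a gauge singlet, or (M+1)SSM, generates the $\mu$ parameter dynamically [1]. Its predictions depend on how five Yukawa couplings and the soft terms evolve down from the GUT scale. Mambrini, Moultaka and Rausch de Traubenberg [2] gave exact one-loop forms for this evolution and identified four infrared quasi fixed point (IRQFP) regimes. These forms are implicit. They involve auxiliary functions that solve nonlinear integral equations, with the initial couplings inside nested integrals. Our purpose is to replace them by explicit ones.

For one Yukawa coupling the solution is elementary [3]. For top and bottom with equal gauge terms it is implicit and involves hypergeometric functions [4]. The iterated forms are due to Auberson and Moultaka [5]. They were carried over to the soft terms in [6], and the IRQFPs were studied further in [7]. The explicit formulas of [8] are approximate and are not the first step of a convergent scheme. The recent higher-loop solutions of [9] concern a single Yukawa coupling.

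The convergence criterion of [5] requires, among other conditions, $3Y_b^0\int E_b<1$ (see section 2 for the notation). It fails by a large factor near the IRQFPs. Convergence as such is not the difficulty, since Picard's argument gives it for any fixed finite couplings. What has been missing, to our knowledge, is an exact representation with the initial conditions taken out of the integrals and an error known in advance.

We obtain one by locating the singularities in the complex coupling plane. The step from analyticity to convergence, by conformal mapping or Padé approximants, is classical [10]. For autonomous systems, a trajectory attracted to a stable equilibrium is known to extend to some sector of complex time, whose opening depends on the trajectory [11]. The new result here is an explicit sector that is the same for all initial conditions and all gauge factors. The proof uses the known gradient structure of the one-loop flow [12] and, for flavour mixing, the phases of a matrix [13].

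Section 2 fixes the notation. Section 3 gives the results for the (M+1)SSM and section 4 those for a general theory. Section 5 concludes, and the proofs are in the Appendices. All statements concern the one-loop equations. We do not revisit the electroweak symmetry breaking analysis of [2].

## 2 The model and its evolution equations

The superpotential is
$$W=\lambda\hat S\hat H_1.\hat H_2+\tfrac{\kappa}{3}\hat S^3+y_t\hat T\hat Q.\hat H_2+y_b\hat B\hat Q.\hat H_1+y_\tau\hat E\hat L.\hat H_1 .$$
As in [2], $t=\log(M_{GUT}^2/Q^2)$, and $\alpha_i$ and $Y_k$ ($k=t,b,\tau,\lambda,\kappa$) are the squared couplings divided by $16\pi^2$. The symbol $\int$ stands for $\int_0^t$, and the gauge couplings are finite on $[0,t]$. We write $M_i$ for the gaugino masses, $A_k$ for the trilinear couplings, and $\Sigma_k$ for the sum of the three squared soft masses at the vertex $k$. For real parameters,
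$$\begin{aligned}
\dot\alpha_i&=-b_i\alpha_i^2,\qquad \dot M_i=-b_i\alpha_iM_i,\\
\dot Y_k&=Y_k\Big(f_k-\sum_la_{kl}Y_l\Big),\qquad f_k=\sum_ic_{ki}\alpha_i,\\
\dot A_k&=-\sum_ic_{ki}\alpha_iM_i-\sum_la_{kl}Y_lA_l,\\
\dot\Sigma_k&=2\sum_ic_{ki}\alpha_iM_i^2-\sum_la_{kl}Y_l(\Sigma_l+A_l^2),
\end{aligned}\tag{2.1}$$
with $b=(11,1,-3)$ and
$$a=\begin{pmatrix}6&1&0&1&0\\1&6&1&1&0\\0&3&4&1&0\\3&3&1&4&2\\0&0&0&6&6\end{pmatrix},\qquad
c=\begin{pmatrix}13/9&3&16/3\\7/9&3&16/3\\3&3&0\\1&3&0\\0&0&0\end{pmatrix}.$$

Without the terms in $a_{kl}$, the solutions for $Y_k$, $A_k$ and $\Sigma_k$ would be
$$\begin{gathered}
X_k=Y_k^0E_k,\qquad E_k=\prod_i(1+b_i\alpha_i^0t)^{c_{ki}/b_i},\\
p_k=A_k^0-t\sum_ic_{ki}\alpha_iM_i^0,\qquad q_k=\Sigma_k^0+\sum_i\frac{c_{ki}}{b_i}\big[(M_i^0)^2-M_i^2\big].
\end{gathered}\tag{2.2}$$
Multiply all the $Y_k^0$ by a complex number $z$, whose physical value is $1$. Then
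$$Y_k=zX_ke^{-L_k},\qquad \dot L_k=z\sum_la_{kl}X_le^{-L_l},\qquad L_k(0)=0.\tag{2.3}$$

The soft terms are derivatives of $L_k$, which is the spurion method of [6]. For real functions $g_l(t)$, let $D_g$ and $D_g^2$ be the first and second derivatives at $\epsilon=0$ along $X_l\to X_l(1+\epsilon g_l)$. Differentiating (2.3) shows that
$$A_k=p_k-D_pL_k,\qquad \Sigma_k=q_k-(D_p^2+D_{q+p^2})L_k\tag{2.4}$$
solve (2.1). The individual soft masses follow from $\int Y_l(\Sigma_l+A_l^2)=\sum_k(a^{-1})_{lk}(q_k-\Sigma_k)$.

## 3 Explicit solution of the renormalization group equations

### 3.1 A sector free of Landau poles

Let $[\ \cdot\ ]_m$ denote the $m$-th Taylor coefficient. By (2.3), $L_k=\sum_{m\ge1}L_k^{(m)}z^m$ with
$$L_k^{(m+1)}=\sum_la_{kl}Y_l^0\int E_l\,[e^{-L_l}]_m.\tag{3.1}$$
For instance
$$L_k^{(1)}=\sum_la_{kl}Y_l^0\int E_l,\qquad L_k^{(2)}=-\sum_{l,j}a_{kl}a_{lj}Y_l^0Y_j^0\int\Big(E_l\int E_j\Big).$$
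Each $L_k^{(m)}$ is a homogeneous polynomial in the $Y_l^0$, whose coefficients are integrals of the gauge factors alone.

A Landau pole at negative $z$ makes this series diverge for large couplings. To resum it we need to know where other singularities can lie. Put $\phi=\arg z$, and let $\psi_k=\phi-\operatorname{Im}L_k$ be the phase of $Y_k$. Our basic result, proved in Appendices A and B, is the following.

> *For any continuous functions $X_k\ge0$ and any $z$ with $|\phi|<2\pi/3$, the solution of (2.3) exists on all of $[0,t]$, is holomorphic in $z$, and satisfies*
> $$|\psi_k|\le\tfrac32|\phi|.\tag{3.2}$$
> *If $X_\lambda=0$, or if $X_b=X_\tau=0$, the solution exists and is holomorphic for $|\phi|<\pi$, and the remaining couplings satisfy $|\psi_k|\le|\phi|$.*

The two special cases contain the MSSM at any $\tan\beta$ and the (M+1)SSM at small $\tan\beta$. Their angle is optimal. We do not claim that $2\pi/3$ is.

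### 3.2 Yukawa couplings and soft terms

Define
$$\Gamma=\int\max_k\sum_la_{kl}X_l,$$
and choose any $\varrho\ge2\Gamma$, for example $\varrho=12\sum_lY_l^0\int E_l$. We show in Appendix C that, *for all initial conditions*,
$$Y_k=\frac{Y_k^0E_k}{1+\varrho}\,\exp\sum_{n\ge1}h_{k,n}w^n,\qquad w=\frac{\varrho}{1+\varrho},\tag{3.3}$$
where
$$h_{k,n}=\frac1n-\sum_{m=1}^n\binom{n-1}{m-1}\frac{L_k^{(m)}}{\varrho^m},\qquad \Big(\sum_nh_{k,n}^2\Big)^{1/2}<7.5.\tag{3.4}$$
Keeping $J$ terms therefore gives an error
$$|\delta\log Y_k|\le7.5\,\sqrt{1+\varrho}\;w^{J+1}.\tag{3.5}$$

The soft terms are obtained term by term, with $\varrho$ held fixed:
$$A_k=p_k+\sum_nw^nD_ph_{k,n},\qquad \Sigma_k=q_k+\sum_nw^n(D_p^2+D_{q+p^2})h_{k,n}.\tag{3.6}$$
With $|g|=\max_l\sup_{[0,t]}|g_l|$, their coefficients obey
$$|D_gh_{k,n}|\le15\,n|g|,\qquad |D_g^2h_{k,n}|\le30\,n^2|g|^2.\tag{3.7}$$

We add four comments.

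(i) For $\varrho=2\Gamma$ the $h_{k,n}$ depend only on ratios of initial couplings, and the overall size enters through $\varrho$ alone. The bounds cover the worst case. With only the top coupling, for example, $h_{t,n}=2^{-n}/n$.

(ii) The series reaches the IRQFP. Take $\varrho=2\Gamma$ and let the couplings grow at fixed ratios. If $Y_k$ has a finite nonzero limit, its series converges *uniformly* on $0\le w\le1$. This applies to $Y_{t,b,\tau}$ when all five couplings grow.

(iii) In the two special cases of section 3.1, each remaining coupling satisfies
$$L_k(z)=z\int_{1/\Gamma}^\infty\frac{\rho_k(x)\,dx}{x(x+z)},\qquad 0\le\rho_k\le2.\tag{3.8}$$
Thus $L_k/z$ is a Stieltjes function with a nonzero radius of convergence. For such a function and $z>0$, the Padé approximants $[n-1/n]$ and $[n/n]$ converge from below and from above respectively [14]. The polynomials (3.1) therefore give convergent two-sided bounds on $Y_k$.

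(iv) The phase bounds also limit the sensitivity to universal soft terms, at any distance from the IRQFPs. By (2.4),
$$\frac{\partial A_k}{\partial A_0}=\frac13\frac{\partial\Sigma_k}{\partial m_0^2}=\lim_{\phi\to0}\frac{\psi_k}{\phi}.$$
Equations (3.2) and (B.3) then give, for all Yukawa couplings,
$$\Big|\frac{\partial A_k}{\partial A_0}\Big|\le\frac32,\qquad\Big|\frac{\partial m_S^2}{\partial m_0^2}\Big|\le\frac32,\qquad\Big|\frac{\partial(m_1^2+m_2^2)}{\partial m_0^2}\Big|\le3 .$$

### 3.3 The large Yukawa limit

In the regimes of [2], $Y^0_{t,b,\tau}\to\infty$. The other large couplings are: none (regime 1), $Y_\kappa^0$ (regime 2), $Y_\lambda^0$ (regime 3), or both (regime 4). The large couplings have fixed ratios.

The set $K$ of couplings that remain coupled in the limit, and the solution $r$ of $\sum_{l\in K}a_{kl}r_l=1$ for $k\in K$, are
$$\begin{aligned}
&\text{regimes 1, 2, 4:}&&K=\{t,b,\tau\},&&r=(9,7,10)/61,\\
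&\text{regime 3:}&&K=\{t,b,\tau,\lambda\},&&r=(9,7,10,1)/62 .
\end{aligned}$$
For the system restricted to $K$ there is a second expansion, whose rate does not deteriorate as the couplings grow.

For any $\zeta>0$ put
$$Y_k=r_k\frac{E_t}{F}e^{\chi_k},\qquad F=\frac1\zeta+\int E_t,\qquad \mathcal M_{kl}=a_{kl}r_l,\qquad\delta f_k=f_k-f_t.\tag{3.9}$$
With $\chi_k^0=\log(Y_k^0/\zeta r_k)$, the Yukawa equations are the case $s=1$ of
$$\dot\chi=s\,\delta f-\frac{E_t}{F}\,\mathcal M\,(e^\chi-1),\qquad\chi(0)=s\chi^0,\tag{3.10}$$
where $e^\chi$ is taken componentwise. The IRQFP is the solution with $\zeta=\infty$, $\chi^0=0$ and $\chi=O(t)$. The Taylor coefficients in $s$ are
$$\begin{aligned}
\chi^{(1)}&=(\zeta F)^{-\mathcal M}\chi^0+F^{-\mathcal M}\int F^{\mathcal M}\delta f,\\
\chi^{(n)}&=-F^{-\mathcal M}\int\frac{E_t}{F}F^{\mathcal M}\mathcal M\,[e^\chi-1-\chi]_n\qquad(n\ge2).
\end{aligned}\tag{3.11}$$

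Let $\|\cdot\|$ be the norm of Appendix A, and choose
$$\Delta>\sqrt2\Big(\|\chi^0\|+\int\|\delta f\|\Big).\tag{3.12}$$
Re-expand $\sum_n\chi^{(n)}s^n$ in powers of $\tanh(\Delta s/4)$. We show in Appendix D that the new series converges at $s=1$, and that after $J$ terms
$$|\delta\log Y_k|\le\sqrt2\,\pi\cosh(\Delta/4)\,\tanh^{J+1}(\Delta/4).\tag{3.13}$$
The overall size $\zeta$ does not appear in this bound.

The bound can be evaluated by hand at the IRQFP. Assume $\alpha_3(t)\le3\alpha_3^0$ and $\alpha_1^0\le3\alpha_1(t)$, which holds for the usual unified couplings at $t\simeq66$. Then $\frac{16}3\int\alpha_3\le\frac{16}9\log3$ and $\int\alpha_1<0.1$. Also
$$\delta f=-\tfrac{16}3\alpha_3\,(0,0,1,1)+\alpha_1\,(0,-\tfrac23,\tfrac{14}9,-\tfrac49),$$
with the last entries dropped in regimes 1, 2 and 4. The first vector has squared norm $35/61$ in these regimes and $32/31$ in regime 3. The second has norm below $1.7$ in both cases. This gives:

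| Regime | $\Delta$ | Error on $\log Y_k^{\rm FP}$ after $J$ terms |
|---|---|---|
| 1, 2, 4 | 2.4 | $\le5.3\times0.54^{J+1}$ |
| 3 | 3.1 | $\le5.9\times0.65^{J+1}$ |

Finally, let $\partial_g$ be the derivative along $\delta f\to\delta f+\epsilon g$ at fixed $F$. For $k\in K$ the soft terms tend to
$$A_k^{\rm FP}=\partial_{\dot p}\chi_k,\qquad\Sigma_k^{\rm FP}=(\partial_{\dot p}^2+\partial_{\dot q})\chi_k.\tag{3.14}$$
These derivatives can be taken term by term, with the same geometric ratios. Since $\dot p$ and $\dot q$ contain no soft parameters other than the gaugino masses, (3.11) and (3.14) give the gaugino mass dependence that was left implicit in [2].

## 4 Arbitrary superpotentials

Consider a gauge theory with $N$ chiral superfields, counting all components, and cubic superpotential $\frac{4\pi}{6}y^{ijk}\Phi_i\Phi_j\Phi_k$. We view the complex symmetric tensor $y$ as an $N\times N^2$ matrix. At one loop,
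$$\dot y^{ijk}=-\tfrac12\big(\gamma^i_{\,n}y^{njk}+\gamma^j_{\,n}y^{ink}+\gamma^k_{\,n}y^{ijn}\big),\qquad\gamma=\tfrac12yy^\dagger-2\sum_a\mathcal C_a\alpha_a,$$
where the $\mathcal C_a$ are the Casimir operators.

Let $\mathcal X=(\exp\int\sum_a\mathcal C_a\alpha_a)^{\otimes3}y^0$. Then $y=R^{\otimes3}\mathcal X$, where $\dot R=-\frac14yy^\dagger R$ and $R(0)=1$. The matrix $Z=(R^\dagger R)^{-1}$ obeys the case $z=1$ of
$$\dot Z=\frac z2\,\mathcal X\,(Z^{-1}\otimes Z^{-1})^T\mathcal X^\dagger,\qquad Z(0)=1.\tag{4.1}$$
The running couplings are $(Z^{-1/2})^{\otimes3}\mathcal X$, up to a unitary change of basis. Appendix E establishes the following.

> *For any continuous symmetric tensor $\mathcal X(t)$ and $|\arg z|<\pi/\sqrt N$, the solution of (4.1) exists on all of $[0,t]$, is invertible, and is holomorphic in $z$.*

Now choose $\varrho>\frac32\int\|\mathcal X\|_{\rm op}^2$. For every $z>0$,
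$$\log Z=\sum_{n\ge1}H_nw^n,\qquad w=\frac{(1+\varrho z)^{\sqrt N}-1}{(1+\varrho z)^{\sqrt N}+1},\qquad\|H_n\|_{\rm op}\le\frac{5\pi}3.\tag{4.2}$$
The matrix $H_n$ is obtained by re-expanding in $w$ the first $n$ orders of (4.1). It is a polynomial in $y^0$ and $\bar y^0$.

The series may be differentiated term by term along any polynomial family of tensors $\mathcal X$. This covers the spurion derivatives that produce the soft terms [6]. The guaranteed rate becomes slow for large $N$, so section 3 is much stronger where it applies.

## 5 Conclusion

The one-loop supersymmetric Yukawa equations have no Landau pole in a fixed sector around the physical axis, whatever the initial couplings and gauge factors. For the (M+1)SSM this replaces the implicit forms of [2] by the explicit series (3.3) and (3.6), with error bounds valid for all couplings. The four IRQFP regimes and their gaugino mass dependence follow from a second series with ratio at most $0.65$. The restrictions to a particular model, to diagonal flavour and to real couplings can all be lifted. The optimal angles for the full (M+1)SSM and for a general theory remain open.

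## Appendix A: Phases and the absence of poles

Write $a_{kl}=G_{kl}\nu_l$ with $\nu=(6,6,2,2,\frac23)$. The matrix $G$ is symmetric, with diagonal $(1,1,2,2,9)$. Its leading minors are $1,\frac{35}{36},\frac{61}{36},\frac{31}{12},8$, so it is positive definite. We set $\|\psi\|^2=\psi^TG^{-1}\psi$, and the Cauchy–Schwarz inequality gives $|\psi_k|\le\sqrt{G_{kk}}\,\|\psi\|$. For a subsystem $K$ we use the corresponding submatrix of $G$.

Absorb $z$ into $X_k$, and allow more generally $X_k=|X_k|e^{i\vartheta_k(t)}$ with $\vartheta$ continuously differentiable. The phases $\psi_k=\vartheta_k-\operatorname{Im}L_k$ obey
$$\dot\psi_k=\dot\vartheta_k-\sum_la_{kl}|Y_l|\sin\psi_l,$$
so that
$$\frac12\frac d{dt}\|\psi\|^2=\psi^TG^{-1}\dot\vartheta-\sum_l\nu_l|Y_l|\,\psi_l\sin\psi_l.\tag{A.1}$$

Suppose that the non-vanishing couplings satisfy $|\psi_l|\le\psi_*<\pi$ on $[0,t_*)$. The last sum in (A.1) is then nonnegative, whence
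$$\|\psi\|\le\|\psi(0)\|+\int\|\dot\vartheta\|.\tag{A.2}$$
Integrating (A.1) now shows that each $\int|Y_l|\psi_l\sin\psi_l$ is bounded.

On $[-\psi_*,\psi_*]$ one has $-\cos\psi\le C\psi\sin\psi$ for some constant $C$. Since $a_{kl}\ge0$, the quantity $\operatorname{Re}L_k=\sum_la_{kl}\int|Y_l|\cos\psi_l$ is bounded below. Hence $Y$ and $\dot L$ are bounded, and the solution continues through $t_*$.

Thus *no pole can occur while the phases stay in a compact subinterval of $(-\pi,\pi)$*. Wherever the solution exists on $[0,t]$, it depends holomorphically on parameters that enter holomorphically.

## Appendix B: An invariant polytope

By complex conjugation we may take $\phi>0$, the case $\phi=0$ being immediate. Define
$$x_l=\frac{a_{ll}}\phi\operatorname{Im}\int Y_l,\qquad u=1-\frac{x_\lambda}4,\qquad v=\frac{5+x_\kappa}6,$$
$$\ell_0=\frac{x_t}2+\frac{x_b}2+\frac{x_\tau}4,\qquad\sigma=\frac23+\frac{\ell_0}2 .$$
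The point $\xi=(x_t,x_b,x_\tau,u,v)$ starts at $(0,0,0,1,\frac56)$, and
$$\begin{gathered}
\frac{\psi_t}\phi=u-\frac{x_b}6-x_t,\qquad\frac{\psi_b}\phi=u-\frac{x_t}6-\frac{x_\tau}4-x_b,\qquad\frac{\psi_\tau}\phi=u-\frac{x_b}2-x_\tau,\\
\frac{\psi_\lambda}\phi=2(u-v)+2(u-\sigma),\qquad\frac{\psi_\kappa}\phi=6(u-v).
\end{gathered}\tag{B.1}$$

Let $P_l$ be the affine map that changes only the $l$-th coordinate of $\xi$ and makes $\psi_l$ vanish. In particular $P_\lambda$ sends $u$ to $(v+\sigma)/2$, and $P_\kappa$ sends $v$ to $u$. The evolution is
$$\dot\xi=\sum_l\omega_l(P_l\xi-\xi),\qquad\omega_l=a_{ll}|Y_l|\frac{\sin\psi_l}{\psi_l}.\tag{B.2}$$
While $|\psi_l|\le\pi$ the $\omega_l$ are nonnegative. A small Euler step of (B.2) is then a convex combination of $\xi$ and the $P_l\xi$. So the flow preserves any closed convex set that every $P_l$ maps into itself.

**The set.** Let $\Lambda_j(x,V)=\ell_j(x)+\beta_jV$, where $x=(x_t,x_b,x_\tau)$ and the coefficients are as follows.

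| $j$ | coefficients of $\ell_j$ | $\beta_j$ | $j'$ for $P_t,P_b,P_\tau$ |
|---|---|---|---|
| 0 | 1/2, 1/2, 1/4 | 0 | 1, 2, 3 |
| 1 | 0, 5/12, 1/4 | 1/2 | 1, 4, 5 |
| 2 | 5/12, 0, 1/8 | 1/2 | 4, 2, 6 |
| 3 | 1/2, 3/8, 0 | 1/4 | 5, 6, 3 |
| 4 | 0, 0, 7/48 | 11/12 | 4, 4, 7 |
| 5 | 0, 7/24, 0 | 3/4 | 5, 7, 5 |
| 6 | 7/16, 0, 0 | 5/8 | 7, 6, 6 |
| 7 | 0, 0, 0 | 17/16 | 7, 7, 7 |

If $x\ge0$ and $0\le u\le V$, substitution shows that $\Lambda_j$ after $P_t$, $P_b$ or $P_\tau$ is at most $\Lambda_{j'}$ before it.

Put $U=64/45$, $u_-=\min(u,v)$ and $u_+=\max(u,v)$. Define $\mathcal P$ by:

- (a) $0\le x_t,x_b,x_\tau\le U$, $\ \frac23\le u_-\le u_+\le U$, $\ u_+-u_-\le\frac14$, $\ x_b\le2u_-$.
- (b) $\Lambda_j(x,U)\le\frac{17}{16}U$ for all $j$.
- (c) $\Lambda_j(x,u_-+\frac14)\le2u_--\frac13$ for all $j$.
- (d) $\Lambda_j(x,u_+-\frac14)\ge2u_+-\frac73$ for $j=0,3$.

Since $\beta_j<2$, each condition is preserved when $u_-$ increases or $u_+$ decreases. The set $\mathcal P$ is therefore convex, and it contains the initial point.

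Conditions (c) and (d) with $j=0$ give
$$|u-\sigma|\le\tfrac12,\qquad|v-\sigma|\le\tfrac12.\tag{B.3}$$

**The maps $P_t,P_b,P_\tau$.** The new coordinate lies in $[0,u]$, because $x_b\le2u$ and $x_t/6+x_\tau/4\le5U/12<2/3$. Also $u\le u_-+\frac14\le2u_-$. Hence (a) is preserved. The table shows that (b) and (c) are preserved.

For (d), put $V=u_+-\frac14$, so that $0<V\le u$ and $V\le211/180$. The required lower bound is $2V-\frac{11}6$.

- After $P_\tau$, the form $\Lambda_3$ is unchanged and $\Lambda_0$ is at least the old $\Lambda_3$.
- After $P_t$, both forms are at least $V/2$. So is $\Lambda_0$ after $P_b$. This suffices because $V\le11/9$.
- After $P_b$, $\Lambda_3\ge\frac58V-\frac3{32}U$. This suffices because $V\le68/55$.

**The map $P_\kappa$.** It shrinks the interval $[u_-,u_+]$ to one of its points, so it preserves $\mathcal P$.

**The map $P_\lambda$.** The new value of $u_+-u_-$ is $|\sigma-v|/2$, which is at most $\frac14$ by (B.3). The new $u_\pm$ lie between $\min(u_-,\sigma)$ and $\max(u_+,\sigma)$. It is thus enough to check the other conditions with $u_\pm$ replaced by $\sigma$.

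- For (a), condition (b) gives $\frac23\le\sigma\le\frac23+\frac{17}{32}U=U$. Also $2\sigma\ge\frac43+x_b/2\ge x_b$.
- Condition (c) becomes $\ell_j-(1-\beta_j/2)\ell_0\le1-\frac{11}{12}\beta_j$. For $j=7$ the left side is nonpositive and the right side is positive. For $j\le6$ the positive coefficients on the left add up to at most $5/48$. The left side is then at most $5U/48=4/27$, while the right side is at least $23/144>4/27$.
- Condition (d) becomes $\ell_0\ge\ell_0-1$ and $\frac78\ell_0-\ell_3\le\frac{53}{48}$. The last left side is at most $9U/32=2/5$.

So $\mathcal P$ is invariant. On it, (B.1) and (B.3) give $|\psi_{t,b,\tau}|\le U\phi$ and $|\psi_{\lambda,\kappa}|\le\frac32\phi$. For $\phi<2\pi/3$ no phase can therefore reach $\pm\pi$, and Appendix A completes the proof of (3.2).

**The special cases.** Only the maps of the non-vanishing couplings act.

- If $X_\lambda=0$, use the set $u=1$, $\ 0\le x_{t,b,\tau}\le1$, $\ \frac56\le v\le1$.
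- If $X_b=X_\tau=0$, use $x_b=x_\tau=0$, $\ 0\le x_t\le1$, $\ \frac23\le u,v\le1$, $\ |u-v|\le\frac16$. On this set $\frac23\le\sigma\le\frac{11}{12}$.

Each set is preserved by the relevant maps, and on it (B.1) gives $|\psi_k|\le\phi$ for the remaining couplings.

## Appendix C: Convergence of the series

**Yukawa couplings.** From (2.3), $\max_k|L_k|\le|z|\int\dot\Gamma\exp(\max_k|L_k|)$. So the solution also exists for $|z|\Gamma<1$, where
$$|L_k|\le-\log(1-|z|\Gamma).\tag{C.1}$$

Assume for the moment only that $\varrho\ge\frac43\Gamma$. The map $w=\varrho z/(1+\varrho z)$ sends the half-plane $\operatorname{Re}z>-1/(2\varrho)$ onto the unit disc. Every point of this half-plane has $|\phi|<2\pi/3$ or $|z|<1/\varrho$. Hence
$$h_k=\log(1+\varrho z)-L_k$$
is holomorphic for $|w|<1$. Substituting $z=w/(\varrho(1-w))$ gives the coefficients (3.4).

In the sector, $\operatorname{Im}h_k=\psi_k-\phi+\arg(1+\varrho z)$, and $\arg(1+\varrho z)$ lies between $0$ and $\phi$. So $|\operatorname{Im}h_k|\le\frac52|\phi|<5\pi/3$. In the rest of the half-plane, (C.1) gives the smaller bound $\pi/2+\log4$.

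Parseval's identity, applied to $\operatorname{Im}h_k$ on circles $|w|<1$, yields
$$\sum_nh_{k,n}^2\le2\sup|\operatorname{Im}h_k|^2\le2(5\pi/3)^2<7.5^2.\tag{C.2}$$
By Cauchy–Schwarz the tail is at most $7.5\,w^{J+1}(1-w^2)^{-1/2}$, which implies (3.5).

**Soft terms.** Take $\varrho\ge2\Gamma$. Along $X_l(1+\epsilon g_l)$, the coefficient $h_{k,n}$ is a polynomial in $\epsilon$ of degree at most $n$. For $|\epsilon|\le\epsilon_0=1/(2|g|)$ the sources stay nonnegative and $\Gamma$ grows by at most a factor $\frac32$. Thus $|h_{k,n}|\le7.5$ on this whole interval.

Bernstein's inequality states that $\sup|T'|\le n\sup|T|$ for a trigonometric polynomial $T$ of degree $n$. Applying it once and twice to $T(\theta)=h_{k,n}(\epsilon_0\sin\theta)$, at $\theta=0$, gives (3.7). Markov's inequality bounds the first two derivatives on the whole interval by $O(n^2)$ and $O(n^4)$. This justifies differentiating term by term, and proves (3.6).

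**Comment (ii).** Here $h_k$ has a finite limit as $z\to+\infty$, and its imaginary part is bounded in the sector. Vitali's theorem, applied to the dilates of $h_k$, gives the same limit uniformly in $|\phi|\le7\pi/12$.

So $h_k$ is holomorphic on the closed unit disc except at $w=1$, and it tends to its limit within a corner at $w=1$ of opening larger than $\pi$. Under these conditions the transfer theorem of [15] gives $h_{k,n}=o(1/n)$. Tauber's theorem then gives convergence at $w=1$, and Abel's theorem gives uniformity on $[0,1]$.

**Comment (iii).** By section 3.1 and (C.1), $L_k$ is holomorphic off $(-\infty,-1/\Gamma]$. It is real on the rest of the real axis and vanishes at $z=0$. In the upper half-plane, $\operatorname{Im}L_k=\phi-\psi_k$ lies in $[0,2\pi]$. The Nevanlinna representation of such a function is (3.8), with $\pi\rho_k(x)=\operatorname{Im}L_k(-x+i0)$.

## Appendix D: The IRQFP regimes

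**The expansion.** The matrix $\mathcal M=G\,\mathrm{diag}(\nu_lr_l)$ is self-adjoint and positive for $\|\cdot\|$. Hence $(F(t')/F(t))^{\mathcal M}$ has norm at most one for $t'\le t$. For $\zeta=\infty$, equation (3.10) reads
$$\chi=F^{-\mathcal M}\int F^{\mathcal M}\Big[s\,\delta f-\frac{E_t}F\mathcal M(e^\chi-1-\chi)\Big].$$
If $\chi=O(t)$, the nonlinear term contributes $O(t^2)$. On a short interval the right side is therefore a contraction on a ball for the norm $\sup\|\chi\|/t$, locally uniformly in $s$. This gives a local solution holomorphic in $s$. For finite $\zeta$ there is no singularity at $t=0$.

Equation (3.10) is the Yukawa system with gauge terms $f_t+s\,\delta f_k$. We apply (A.2), from a starting time tending to zero if $\zeta=\infty$. Since $G_{kk}\le2$ on $K$, it gives $|\operatorname{Im}\chi_k|\le\Delta|\operatorname{Im}s|$ as long as the right side is below $\pi$.

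By Appendix A, $\chi_k$ is holomorphic in the strip $|\operatorname{Im}s|<\pi/\Delta$, with $|\operatorname{Im}\chi_k|<\pi$. The function $\tanh(\Delta s/4)$ maps this strip onto the unit disc, and the argument of (C.2) gives (3.13).

The inequality (3.12) is strict, so it persists under $\delta f\to\delta f+\epsilon g$ for small real $\epsilon$. The $n$-th coefficient has degree at most $n$ in $\epsilon$. Markov's inequality again permits differentiation term by term.

**Identification with the limit.** For completeness we check that the regimes of [2] tend to this solution, which we call $Y^{\rm FP}$. The argument holds for any real continuous $f_k$. Let the large couplings be proportional to $\zeta\to\infty$. The positive constants $c$ and $C$ below do not depend on $\zeta$.

Let $Y_*$ denote $Y_\kappa$ in regime 3 and $Y_\lambda$ otherwise. For $k\in K$ put $d_k=\log(Y_k/Y_k^{\rm FP})$. Then
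$$\frac12\frac d{dt}\|d\|^2\le-\sum_{l\in K}\nu_lY_l^{\rm FP}d_l(e^{d_l}-1)+C\|d\|Y_* .$$
At time $1/\zeta$ both $Y_k$ and $Y_k^{\rm FP}$ are of order $\zeta$, so $d$ is bounded there. If $\int Y_*\le C$, it stays bounded. Using $Y_l^{\rm FP}\ge c/t$ we then get $\frac d{dt}\|d\|\le-\frac ct\|d\|+CY_*$, and hence
$$\|d(t)\|\le C(\zeta t)^{-c}+C\int_0^t(t'/t)^c\,Y_*(t')\,dt'.$$
It remains to show that $\int Y_*$ is bounded and that $Y_*\to0$ uniformly away from $t'=0$.

In regime 3, $Y_\kappa\le X_\kappa$ is bounded. So $d$ is bounded, and $Y_\lambda\ge c/t$ for $t\ge1/\zeta$. It follows that $Y_\kappa\le C\exp(-6\int Y_\lambda)\le C(\zeta t)^{-6c}$.

In the other regimes we use $e^{L_k}\ge1+a_{kk}\int X_k$ and the identity
$$L_\lambda=\frac{27L_t+21L_b+10L_\tau}{61}+\frac{L_\kappa}3+\frac{64}{61}\int Y_\lambda .$$
They give $Y_\lambda\le C(1+\zeta t)^{-58/61}$ in regimes 1 and 2, and $Y_\lambda\le C\zeta(1+\zeta t)^{-235/183}$ in regime 4. Thus $d\to0$ in all four regimes.

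(The exponent $2/3$ printed in the function $u_\lambda$ of [2] should be $a_{\lambda\kappa}/a_{\kappa\kappa}=1/3$. This changes the power $296/183$ found there into $235/183$ and leaves the classification intact.)

**Soft terms.** Replace $X_k$ by $X_ke^{\epsilon p_k+\epsilon'q_k}$. By (2.1), at $\epsilon=\epsilon'=0$,
$$A_k=\partial_\epsilon\log Y_k,\qquad\Sigma_k=(\partial_\epsilon^2+\partial_{\epsilon'})\log Y_k .$$
For small complex $\epsilon$ and $\epsilon'$, (A.2) keeps all five phases below $\pi$, uniformly in $\zeta$. For real values we have just proved convergence. By Vitali's theorem the derivatives converge too, which is (3.14).

## Appendix E: Flavour mixing

**The phases.** The matrix $\hat Z=e^{-i\phi/3}Z$ solves (4.1) with $z$ replaced by $|z|$ and $\hat Z(0)=e^{-i\phi/3}$. Write $\hat Z=B+iB'$ with $B$ and $B'$ Hermitian. While $B>0$, simultaneous diagonalization gives
$$\hat Z=T\,\mathrm{diag}(e^{i\theta_j})\,T^\dagger,\qquad|\theta_j|<\pi/2,$$
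where the $\tan\theta_j$ are the eigenvalues of $B^{-1}B'$. These are the phases of [13]. The function
$$\mathcal E=\tfrac12\sum_j\theta_j^2=\tfrac12\operatorname{tr}\arctan^2(B^{-1}B')$$
is smooth and invariant under congruence.

Fix a time, freeze $T$ at its value there, and put $\tilde y=(T^{-1})^{\otimes3}\mathcal X$. This tensor is again symmetric, and
$$\big(T^{-1}\dot{\hat Z}\,T^{\dagger-1}\big)_{in}=\frac{|z|}2\sum_{j,k}e^{-i(\theta_j+\theta_k)}\,\tilde y^{ijk}\,\overline{\tilde y^{njk}}.\tag{E.1}$$
Differentiating the trace in this frame gives
$$\dot{\mathcal E}=\sum_n\theta_n\operatorname{Im}\Big[e^{-i\theta_n}\big(T^{-1}\dot{\hat Z}T^{\dagger-1}\big)_{nn}\Big].$$
With $\Theta_{ijk}=\theta_i+\theta_j+\theta_k$, the symmetry of $\tilde y$ turns this into
$$\dot{\mathcal E}=-\frac{|z|}6\sum_{i,j,k}|\tilde y^{ijk}|^2\,\Theta_{ijk}\sin\Theta_{ijk}.\tag{E.2}$$
So $\mathcal E$ does not increase while all $|\Theta_{ijk}|\le\pi$. Since $2\mathcal E(0)=N\phi^2/9$, continuity gives
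$$|\theta_j|\le\frac{\sqrt N|\phi|}3<\frac\pi3,\qquad|\Theta_{ijk}|\le\sqrt N|\phi|<\pi.\tag{E.3}$$

**Continuation.** The Hermitian part of (E.1) is a sum of positive semidefinite matrices with weights $\cos(\theta_j+\theta_k)$. A negative weight requires $|\theta_j+\theta_k|>\pi/2$. In that case (E.3) puts $|\Theta_{ijk}|$ in $[\pi/6,\sqrt N|\phi|]$ for every $i$, and $\Theta\sin\Theta$ has a positive lower bound on this interval.

Comparing with (E.2), and using $TT^\dagger\le2B$, we obtain $\dot B\ge C\dot{\mathcal E}B$ for a constant $C>0$. Therefore $B\ge\frac12e^{-C\mathcal E(0)}$. This bounds $\hat Z^{-1}$ and hence $\dot{\hat Z}$, so the solution continues to the end of the interval with $B>0$.

**The series.** Put $\Gamma=\frac32\int\|\mathcal X\|_{\rm op}^2$. Comparing (4.1) with the scalar equation $\dot\delta=\frac13|z|\dot\Gamma(1-\delta)^{-2}$ gives
$$\|Z-1\|_{\rm op}\le1-(1-|z|\Gamma)^{1/3}<1\qquad\text{for }|z|\Gamma<1.$$

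The disc $|w|<1$ of (4.2) corresponds to $|\arg(1+\varrho z)|<\pi/(2\sqrt N)$. Suppose such a point has $|\phi|\ge\pi/\sqrt N$. In the triangle with vertices $0$, $-1/\varrho$ and $z$, the angle at $z$ then exceeds the angle at $-1/\varrho$, so $|z|<1/\varrho$. The sector and the disc $|z|\Gamma<1$ thus cover the whole domain.

If a matrix $S$ has positive definite Hermitian part, then $\|\operatorname{Im}\log S\|_{\rm op}\le\pi/2$. Indeed,
$$\log(iS)=\int_0^\infty\big[(1+x)^{-1}-(iS+x)^{-1}\big]dx$$
has nonnegative imaginary part, and the same holds with $S^\dagger$ in place of $S$.

Apply this to $\hat Z$ in the sector and to $Z$ in the disc. It shows that the principal logarithm of $Z$ is holomorphic for $|w|<1$, with $\|\operatorname{Im}\log Z\|_{\rm op}\le5\pi/6$. The Fourier coefficients of $\operatorname{Im}\log Z$ on circles then give $\|H_n\|_{\rm op}\le5\pi/3$.

Along a polynomial family of tensors $\mathcal X$, this bound holds on a fixed neighbourhood of the origin in the real parameters, and $H_n$ has degree $O(n)$. Differentiation term by term follows as in Appendix C.
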